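\documentclass[11pt]{report}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\vep}{\varepsilon}
\newcommand{\es}{\varnothing}
\newcommand{\Wu}{\overline{W}}
\newcommand{\Wl}{\underline{W}}

\begin{document}

\title{The approximate variation on finite sets\\ and exact pointwise selection principles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
Let $T$ be a linearly ordered set, $M$ a metric space, and $V_\vep(f,E)$ the
Fra\v{n}kov\'a $\vep$-variation of $f:T\to M$ on $E\subset T$. For $T\subset\Rb$,
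Chistyakov derived a pointwise selection principle from the condition
$\limsup_jV_\vep(f_j,T)<\infty$, $\vep>0$, which is sufficient but not necessary.
We prove: \emph{a pointwise relatively compact sequence in $M^T$ has a subsequence
converging pointwise to a regulated function if and only if, along some subsequence,
$\sup_F\limsup_jV_\vep(f_j,F)<\infty$ for all $\vep>0$, where $F$ runs over the finite
subsets of $T$.} This holds for all $T\subset\Rb$ and all Dedekind complete $T$.
In general it holds exactly when $T$ does not index a splitting chain of subsets of $\Nb$,
so that its validity for all $T$ is independent of ZFC. We find the best constants in a
version for a single $\vep$, and obtain principles for several variables, for uniform spaces,
for weak convergence in arbitrary normed spaces, and for irregular limits in arbitrary
metric spaces.
\end{abstract}

\chapter{Introduction}

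Pointwise selection principles do for pointwise convergence what the Arzel\`a--Ascoli
theorem does for uniform convergence. There is one difference: the Arzel\`a--Ascoli
conditions are necessary, while the usual Helly-type conditions are only sufficient.
Our aim is to remove this difference for regulated limits, and to determine the
ordered domains on which this can be done.

To begin with, let $T\subset\Rb$, let $(M,d)$ be a metric space, and let the functions
$f_j:T\to M$ be such that $\{f_j(t):j\in\Nb\}$ is relatively compact for each $t\in T$.
In the case $T=[a,b]$, $M=\Rb$, Helly \cite{Helly} extracted a pointwise convergent
subsequence from a bound on the Jordan variations,
\begin{equation}\label{e:helly}
\sup_jV(f_j,T)<\infty .
\end{equation}
Fra\v{n}kov\'a \cite{Fr} replaced $V$ by the $\vep$-variation $V_\vep$, the infimum of the
variations of functions within uniform distance $\vep$ of the given one. Chistyakov and
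Chistyakova \cite{CC17} and Chistyakov \cite[Theorem~4.1]{Ch19} showed, for any
$T\subset\Rb$ and any $M$, that
\begin{equation}\label{e:old}
\limsup_{j\to\infty}V_\vep(f_j,T)<\infty\quad\text{for all }\vep>0
\end{equation}
yields a subsequence converging pointwise to a bounded regulated function.
This theorem is our starting point. Related principles use the modulus of variation
\cite{Ch05}, the Dudley--Norvai\v{s}a counting function $N_\eta$ \cite{DN,TC}, or the joint
modulus of variation \cite{CC17}. Condition \eqref{e:old} is necessary for uniform
convergence to a regulated function. It can fail, however, for a sequence converging
pointwise to a constant \cite[Examples~4.10 and~4.11]{Ch19}.

The theorem was later extended to uniform spaces with a countable gage \cite{CC20}.
Arbitrary linearly ordered domains were treated by Fuchino and Plewik \cite{FP} for
monotone functions, and by Megrelishvili \cite{Meg} under \eqref{e:helly} with $M$ compact.

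A different approach is due to Rosenthal \cite{Ro77} (see also \cite{BFT}). He proved that
a pointwise bounded sequence of real functions on a Polish space either has a pointwise
convergent subsequence, or has a subsequence with no pointwise cluster point of the first
Baire class. We borrow from him the ideas of studying cluster points and of stabilizing
them along nested subsequences.

In this paper we pass to the limit in $j$ on each finite set first, and take the supremum over
finite sets afterwards. Thus \eqref{e:old} becomes
\begin{equation}\label{e:new}
\sup_{F\subset T\text{ finite}}\ \limsup_{j\to\infty}V_\vep(f_j,F)<\infty
\quad\text{for all }\vep>0 .
\end{equation}
Condition \eqref{e:new} follows from \eqref{e:old}, and \emph{every} sequence converging
pointwise to a regulated function satisfies it. We prove that it is still sufficient.
A slight variant characterizes the sequences that are relatively sequentially compact
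among regulated functions (Theorem~\ref{t:main}). For real functions on $[a,b]$, the
implication (c)$\Rightarrow$(a) of that theorem follows from Rosenthal's result, and we
do not claim this case as new.

Rosenthal's argument uses a countable base of the domain, whereas \eqref{e:new} makes sense
on any linearly ordered set. One would like \eqref{e:new} to be sufficient on all of them, as
\eqref{e:old} is (Proposition~\ref{p:old}). We settle this question. The only obstruction
is a \emph{splitting chain} indexed by $T$ (Theorems~\ref{t:main} and~\ref{t:conv}).
It does not occur for subsets of $\Rb$ or for Dedekind complete orders. Whether it occurs
for some $T$ is independent of ZFC, by work of Nyikos \cite{Ny} and of Cabello S\'anchez,
Avil\'es, Borodulin-Nadzieja, Chodounsk\'y and Guzm\'an \cite{CABCG}.

The remaining results are as follows. If $T\subset\Rb$ and \eqref{e:new} holds for a single
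$\vep$, then some subsequence oscillates in the limit by at most $4\vep$ at every point,
and by at most $2\vep$ if $M$ is separable. Both constants are best possible
(Section~\ref{s:one}). Section~\ref{s:ext} treats several variables and finds the exact
number of pseudometrics allowed in a uniform range space. In Section~\ref{s:weak} we remove
reflexivity and separability from the weak principle \cite[Theorem~4.15]{Ch19}.
In Section~\ref{s:irr} we extend the irregular principle \cite[Theorem~4.18]{Ch19} from
normed to metric spaces, under a weaker hypothesis which is also necessary.

\chapter{The approximate variation on finite sets and its properties}

\section{Notation and terminology}

Throughout, $T$ is a nonempty linearly ordered set and $(M,d)$ is a metric space.
An \emph{interval} is an order-convex subset of $T$, and $T_t^-=\{s\in T:s\le t\}$.
The letter $F$ denotes a nonempty finite subset of $T$, and the letters $A,B$ denote infinite
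subsets of $\Nb$. Limits \emph{along $A$} are taken as $j\to\infty$, $j\in A$. We write
$X\subset^*Y$ if $X\setminus Y$ is finite. To \emph{diagonalize} a sequence
$A_1\supset A_2\supset\cdots$ is to choose $A\subset A_1$ with $A\subset^*A_n$ for all~$n$.

For $f\in M^T$ and $\es\ne E\subset T$, let $|f(E)|$ be the diameter of $f(E)$, and let
$V(f,E)$ be the supremum of $\sum_id(f(t_{i-1}),f(t_i))$ over $t_0\le\dots\le t_n$ in $E$.
For $\vep>0$, the \emph{$\vep$-variation} is
\[
V_\vep(f,E)=\inf\{V(g,E):g\in M^E,\ d(f(t),g(t))\le\vep\text{ for all }t\in E\}.
\]
It is nonincreasing in $\vep$ and nondecreasing in $E$. Its one-sided limits in $\vep$ are
written $V_{\vep\pm0}$. By the triangle inequality,
\begin{equation}\label{e:shift}
V_{\vep+\delta}(f,E)\le V_\vep(h,E)\quad\text{if }d(f(t),h(t))\le\delta\text{ for all }t\in E .
\end{equation}

Given $\eta>0$, an \emph{$\eta$-system} of length $n\ge0$ for $f$ is a list of pairs
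$(s_i,t_i)$ with
\[
s_1<t_1\le s_2<t_2\le\dots\le s_n<t_n\quad\text{and}\quad d(f(s_i),f(t_i))>\eta\text{ for all }i .
\]
Let $N_\eta(f,E)$ be the supremum of the lengths of the $\eta$-systems lying in $E$.
If $g$ is within $\vep$ of $f$, then $d(g(s_i),g(t_i))>\eta-2\vep$. Hence
\begin{equation}\label{e:NV}
(\eta-2\vep)N_\eta(f,E)\le V_\vep(f,E)\quad\text{if }\eta>2\vep .
\end{equation}
Appending the pair $(s,t)$ to a system in $T_s^-$, we also see that
\begin{equation}\label{e:level}
s<t\ \text{ and }\ N_\eta(f,T_s^-)=N_\eta(f,T_t^-)<\infty
\quad\Longrightarrow\quad d(f(s),f(t))\le\eta .
\end{equation}

The next lemma is well known for $T=[a,b]$; see \cite{DN,Fr}.

\begin{lemma}\label{l:reg}
For $f\in M^T$ the following are equivalent:
\begin{itemize}
\item[\rm(i)] $V_\vep(f,T)<\infty$ for all $\vep>0$;
\item[\rm(ii)] $N_\eta(f,T)<\infty$ for all $\eta>0$;
\item[\rm(iii)] for every $\eta>0$, the set $T$ is a finite disjoint union of intervals $I$ with
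$|f(I)|\le\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{e:NV}, (i) implies (ii). Under (ii), the level sets of the nondecreasing function
$t\mapsto N_\eta(f,T_t^-)$ give (iii), by \eqref{e:level}. Under (iii), $f$ is a uniform limit
of functions constant on each of finitely many intervals covering $T$. These have finite
variation, which gives~(i).
\end{proof}

We call such functions \emph{regulated}. For $T=[a,b]$ this is the usual notion. For any
$T\subset\Rb$, they are bounded and regulated in the sense of \cite{Ch19}, by (iii).

\section{Definition and basic estimates}

\begin{definition}
The \emph{lower} and \emph{upper $\vep$-variations} of $\{f_j\}\subset M^T$ along $A$ are
\[
\Wl_\vep(A)=\sup_F\,\liminf_{j\in A}V_\vep(f_j,F),\qquad
\Wu_\vep(A)=\sup_F\,\limsup_{j\in A}V_\vep(f_j,F).
\]
\end{definition}

Condition \eqref{e:new} says that $\Wu_\vep(\Nb)<\infty$ for all $\vep>0$. For $B\subset A$,
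\begin{equation}\label{e:mono}
\Wl_\vep(A)\le\Wl_\vep(B)\le\Wu_\vep(B)\le\Wu_\vep(A)\le\limsup_{j\to\infty}V_\vep(f_j,T).
\end{equation}
Part (b) below is a counterpart for pointwise convergence of \cite[Lemma~2.12(a)]{Ch19},
where the convergence is uniform.

\begin{lemma}\label{l:lim}
Let $f\in M^T$ be regulated and $\vep>0$. Then:
\begin{itemize}
\item[\rm(a)] $V_{\vep+0}(f,T)\le\sup_FV_\vep(f,F)$;
\item[\rm(b)] if $f_j\to f$ pointwise along $A$, then
$V_{\vep+0}(f,T)\le\Wl_\vep(A)\le\Wu_\vep(A)\le V_{\vep-0}(f,T)<\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Take the partition in Lemma~\ref{l:reg}(iii) with $\eta=\delta$, and let $F$ consist of one
point from each interval. If $g\in M^F$ is within $\vep$ of $f$, extend it to $T$ as a constant on
each interval. The extension has the same variation and is within $\vep+\delta$ of $f$.
Thus $V_{\vep+\delta}(f,T)\le V_\vep(f,F)$, and we let $\delta\to0$.

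(b) Fix $F$ and $0<\delta<\vep$. For large $j\in A$, the function $f_j$ is within $\delta$ of $f$
on $F$, so \eqref{e:shift} gives
\[
V_{\vep+\delta}(f,F)\le V_\vep(f_j,F)\le V_{\vep-\delta}(f,T).
\]
Hence $\Wu_\vep(A)\le V_{\vep-\delta}(f,T)$ and, by (a),
$V_{\vep+2\delta}(f,T)\le\Wl_\vep(A)$. Now let $\delta\to0$.
\end{proof}

\section{Cluster functions}

To treat strong and weak convergence together, we allow an auxiliary topology on $M$, as is
done in \cite{AGS}. A Hausdorff topology $\sigma$ on $M$ is \emph{admissible} if $d$ is lower
semicontinuous for $\sigma\times\sigma$. Unless stated otherwise, $\sigma$ is the topology of $d$.
The word ``regulated'' always refers to~$d$.

A sequence $\{f_j\}\subset M^T$ is \emph{$\sigma$-precompact} if, for each $t\in T$, the
$\sigma$-closure $K_t$ of $\{f_j(t):j\in\Nb\}$ is $\sigma$-compact (that is, compact in the topology
$\sigma$), and every subsequence of $\{f_j(t)\}$ has a $\sigma$-convergent subsequence.
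For the topology of $d$ this is pointwise relative compactness. Given such a sequence, we work
in the compact space $K=\prod_tK_t$ and put
\[
C(A)=\bigcap_{n\in\Nb}\overline{\{f_j:j\in A,\ j\ge n\}} .
\]
The members of $C(\Nb)$ are the \emph{cluster functions} of the sequence. We use four standard
facts, of which the first three need only the compactness of~$K$.
\begin{itemize}
\item[(C.1)] $C(A)$ is nonempty and compact, and $C(B)\subset C(A)$ if $B\subset^*A$.
\item[(C.2)] If $\Phi$ maps $K$ continuously into a Hausdorff space, then the cluster points of
$\Phi(f_j)$ along $A$ are the points $\Phi(g)$, $g\in C(A)$. In particular, $f_j(t)$ converges
along $A$ if and only if all $g\in C(A)$ agree at~$t$.
\item[(C.3)] If an open set $O\subset K$ meets $C(A)$, then $C(B)\subset O$ for some $B\subset A$.
\item[(C.4)] If $S\subset T$ is countable, then $f_j$ converges on $S$ along some $B\subset A$.
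If all $K_t$ are metrizable and $g\in C(A)$, the limit can be taken to be $g|_S$.
\end{itemize}
For (C.3), choose an open $O'$ that meets $C(A)$ and has its closure in $O$, and put
$B=\{j\in A:f_j\in O'\}$. Fact (C.4) follows by diagonalization and, in the second case, from the
metrizability of $\prod_{t\in S}K_t$. Finally, admissibility gives
\begin{itemize}
\item[(C.5)] an $\eta$-system for $g\in K$ is an $\eta$-system for all functions in some
neighbourhood of~$g$.
\end{itemize}

\begin{lemma}\label{l:clu}
Let $\sigma$ be admissible, $\{f_j\}$ be $\sigma$-precompact, and $g\in C(\Nb)$.
\begin{itemize}
\item[\rm(a)] If $\eta>2\vep$, then $(\eta-2\vep)N_\eta(g,T)\le\Wu_\vep(\Nb)$.
\item[\rm(b)] If all $K_t$ are metrizable and $g$ is not regulated, then there are $A$ and $\vep>0$
such that $\Wl_\vep(A)=\infty$ and no member of $C(A)$ is regulated.
\end{itemize}
\end{lemma}

\begin{proof}
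(a) By (C.5), an $\eta$-system for $g$ is one for infinitely many $f_j$. Apply \eqref{e:NV} on
the finite set of its points.

(b) There are $\eta>0$ and a countable $S$ with $N_\eta(g,S)=\infty$. By (C.4), $f_j\to g$ on $S$
along some $A$. All members of $C(A)$ equal $g$ on $S$, so none is regulated. Every $\eta$-system
for $g$ in $S$ is one for $f_j$, for all large $j\in A$. So \eqref{e:NV} gives
$\Wl_{\eta/3}(A)=\infty$.
\end{proof}

\chapter{Splitting chains and examples of ordered domains}

A set $Z\subset\Nb$ \emph{splits} $A$ if $A\cap Z$ and $A\setminus Z$ are both infinite.

\begin{definition}
A \emph{splitting chain on $T$} is a family $\{Z_t\}_{t\in T}$ of subsets of $\Nb$ such that
$Z_s\subset^*Z_t$ whenever $s<t$, and every infinite $A\subset\Nb$ is split by some $Z_t$.
If there is no such family, $T$ is called \emph{non-splitting}.
\end{definition}

Here $\Nb$ may be replaced by any countably infinite set. An interval of a non-splitting set is
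non-splitting, since a chain on the interval can be extended by $\es$ to the left and by $\Nb$ to
the right.

We quote the following result. It is used only in the assertions that mention the Continuum
Hypothesis (CH), the Proper Forcing Axiom (PFA), or independence.

\begin{theorem}[\cite{Ny,CABCG}]\label{t:ny}
The existence of a splitting chain on some linearly ordered set is independent of\/ {\rm ZFC}.
Such a chain exists under {\rm CH}, and none exists under {\rm PFA}.
\end{theorem}

A linearly ordered set $L$ is \emph{countably saturated} if, for any at most countable, possibly
empty, sets $P,Q\subset L$ with $P<Q$, there is $e\in L$ with $P<e<Q$. Such sets are uncountable.
By Hausdorff's back-and-forth argument, any two of cardinality $\aleph_1$ are isomorphic.

\begin{proposition}\label{p:orders}
{\rm(a)} If there is a splitting chain on $T$, then some interval of $T$ has a nondecreasing map
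onto a countably saturated set of cardinality at most $2^{\aleph_0}$. Under {\rm CH} the converse
holds.

{\rm(b)} The set $T$ is non-splitting in each of the following cases:
\begin{itemize}
\item[\rm(i)] $T$ has no subset of order type $\omega_1$; for instance, $T\subset\Rb$;
\item[\rm(ii)] every increasing sequence in $T$ that is bounded above has a supremum; for instance,
$T$ is Dedekind complete.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Let $I$ be the interval of those $t$ for which $Z_t$ is infinite and coinfinite. Let $L$ be
the set of classes of $Z_t$, $t\in I$, modulo finite sets, ordered by $\subset^*$. We show that
$L$ is countably saturated.

Let $P<Q$ be at most countable subsets of $L$. Choose representatives, and adjoin $\es$ to $P$ and
$\Nb$ to $Q$. Any finitely many of the sets $Y\setminus X$, with $X\in P$ and $Y\in Q$, have infinite
intersection. So there is $A$ with $A\subset^*Y\setminus X$ for all such $X,Y$. Some $Z_t$ splits $A$.
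Then $Z_t\not\subset^*X$ and $Y\not\subset^*Z_t$ for all $X,Y$. Hence $t\in I$, and the class of $Z_t$
lies strictly between $P$ and~$Q$.

Assume CH. By Theorem~\ref{t:ny} and what was just proved, the infinite and coinfinite members of
some splitting chain form, modulo finite sets, a countably saturated set of cardinality $\aleph_1$.
Therefore every countably saturated set of this cardinality has a splitting chain. Pull it back
to the given interval of $T$ and extend it to~$T$.

(b) Suppose that $\pi:I\to L$ is a nondecreasing map of an interval onto a countably saturated set.
By transfinite recursion, $L$ has a subset of type $\omega_1$. Choosing preimages, we get one in
$T$, so (i) fails.

Next take $e_1<e_2<\dots<e_\infty$ in $L$, with preimages $t_1<t_2<\dots<t_\infty$. If
$t=\sup_{n<\infty}t_n$ exists, then $t\in I$ and $\pi(t)>e_n$ for all finite $n$. Some $e\in L$ lies
above all these $e_n$ and below $\pi(t)$. A preimage of $e$ is an upper bound of
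$\{t_n\}_{n<\infty}$ smaller than $t$, which is impossible. So (ii) fails as well.
\end{proof}

\chapter{Pointwise selection principles}

\section{Functions with values in a metric space}

Our main result is the following criterion.

\begin{theorem}\label{t:main}
Let $T$ be non-splitting; for example, let $T\subset\Rb$ or let $T$ be Dedekind complete.
For any metric space $(M,d)$ and any $\{f_j\}\subset M^T$, the following are equivalent:
\begin{itemize}
\item[\rm(a)] every subsequence of $\{f_j\}$ has a further subsequence converging pointwise on $T$
to a regulated function;
\item[\rm(b)] $\{f_j\}$ is pointwise relatively compact, and $\Wl_\vep(A)<\infty$ for all $\vep>0$
and all infinite $A\subset\Nb$;
\item[\rm(c)] $\{f_j\}$ is pointwise relatively compact, and all its cluster functions are regulated.
\end{itemize}
In this case the pointwise limit $f$ of any subsequence satisfies
$V_{\vep+0}(f,T)\le\Wu_\vep(\Nb)$ for all $\vep>0$.
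\end{theorem}

The essential step is the next lemma. We state it for admissible topologies, and prove it after
deducing the theorem.

\begin{lemma}\label{l:key}
Let $T$ be non-splitting, $\sigma$ be admissible, and $\{f_j\}$ be a $\sigma$-precompact sequence
whose cluster functions are all regulated. Then every $A$ contains a set $B$ along which $f_j$
converges pointwise in $\sigma$. The limit is a cluster function, and hence is regulated.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Assume (a). Then each set $\{f_j(t):j\in\Nb\}$ is relatively sequentially compact, and so
relatively compact. Given $A$, choose $B\subset A$ along which $f_j$ converges to a regulated
function. By \eqref{e:mono} and Lemma~\ref{l:lim}(b), $\Wl_\vep(A)\le\Wl_\vep(B)<\infty$. This is (b).
Lemma~\ref{l:clu}(b) shows that (b) implies (c), and Lemma~\ref{l:key} shows that (c) implies (a).
The last assertion follows from Lemma~\ref{l:lim}(b) and \eqref{e:mono}.
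\end{proof}

To prove Lemma~\ref{l:key}, we first show that a regulated function is almost determined by its
values on a set where it attains the numbers $N_\eta$.

Let $\es\ne S\subset T$. A \emph{gap} of $S$ is a maximal nonempty interval $J$ of $T$ disjoint from
$S$. It divides $S$ into $S^-=\{s\in S:s<J\}$ and $S^+=\{s\in S:s>J\}$. Let $g$ be regulated. By
Lemma~\ref{l:reg}(iii), $g(s)$ is a Cauchy net as $s$ increases through $S^-$, and also as $s$
decreases through $S^+$. Denote the limits, in the completion of $M$, by $x_J$ and $y_J$,
respectively. If one of $S^-,S^+$ is empty, both letters denote the remaining limit. The points
$x_J,y_J$ depend only on $g|_S$.

\begin{lemma}\label{l:gap}
Suppose $g$ is regulated and $N_{1/m}(g,S)=N_{1/m}(g,T)$ for all $m\in\Nb$. Then, on every gap $J$
of $S$, the function $g$ equals $x_J$ on an initial part of $J$ and $y_J$ on the rest (either part
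may be empty). At most countably many gaps have $x_J\ne y_J$.
\end{lemma}

\begin{proof}
1. Let $S^-$ and $S^+$ be nonempty, and suppose that the first assertion fails on $J$. Then one of
the following holds:
\begin{itemize}
\item[(I)] $g(u)\notin\{x_J,y_J\}$ for some $u\in J$;
\item[(II)] $x_J\ne y_J$, and $g(u)=y_J$, $g(v)=x_J$ for some $u<v$ in $J$.
\end{itemize}
Take $\eta=1/m$ smaller than both $d(g(u),x_J)$ and $d(g(u),y_J)$ in case (I), and smaller than
$d(x_J,y_J)$ in case (II). For all sufficiently large $p\in S^-$ and all sufficiently small
$q\in S^+$, we get an $\eta$-system of length two between $p$ and $q$. It is $(p,u),(u,q)$ in
case (I), and $(p,u),(u,v)$ in case~(II).

Now take an $\eta$-system in $S$ of length $n=N_\eta(g,T)$. Choose $p,q$ as above so that none of
its points lies strictly between them. At most one of its pairs has one point in $S^-$ and the other
in $S^+$. Delete this pair, if there is one, and insert the two new pairs. The result is an
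$\eta$-system of length greater than $n$, a contradiction.

2. Let $S^-=\es$, and suppose that $g(u)\ne y_J$ for some $u\in J$. Take $\eta=1/m<d(g(u),y_J)$.
For sufficiently small $q\in S$, the pair $(u,q)$ can be put in front of an $\eta$-system in $S$ of
length $N_\eta(g,T)$. This is again a contradiction. The case $S^+=\es$ is symmetric.

3. Let $J_1<\dots<J_k$ be gaps with $d(x_{J_i},y_{J_i})>\eta$. Any two gaps are separated by a point
of $S$. So we can choose $p_i<J_i<q_i$ in $S$ with $d(g(p_i),g(q_i))>\eta$ and $q_i\le p_{i+1}$.
Thus $k\le N_\eta(g,T)<\infty$, which proves the last assertion.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:key}]
There are three steps, and only the last uses the assumption on~$T$.

\emph{Step 1.} We claim that, for any $\eta>0$ and any $A$, there are $B\subset A$ and $F$ with
\begin{equation}\label{e:stab}
N_\eta(g,F)=N_\eta(g,T)\quad\text{for all }g\in C(B).
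\end{equation}
First, $N_\eta(\cdot,T)$ is bounded on $C(A')$ for some infinite $A'\subset A$. Otherwise, (C.5) and
(C.3) give sets $A\supset A_1\supset A_2\supset\cdots$ such that $N_\eta(\cdot,T)\ge k$ on $C(A_k)$.
By (C.1), some $g$ belongs to all $C(A_k)$, and this cluster function is not regulated.

Let $n$ be the maximum of $N_\eta(\cdot,T)$ on $C(A')$. Let $F$ contain the points of an $\eta$-system
of length $n$ for some member of $C(A')$. By (C.5) and (C.3), there is $B\subset A'$ such that
$N_\eta(\cdot,F)\ge n$ on $C(B)$. Since $C(B)\subset C(A')$, this gives \eqref{e:stab}.

\emph{Step 2.} Apply Step 1 successively with $\eta=1,\frac12,\frac13,\dots$, and diagonalize.
Let $S$ be the union of the finite sets obtained. By (C.4), we may pass to a further subset
$A_0\subset A$ along which $f_j$ converges on $S$.

All $g\in C(A_0)$ now satisfy the assumptions of Lemma~\ref{l:gap} and have the same restriction to
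$S$. So $x_J$ and $y_J$ do not depend on $g$. If $x_J=y_J$, or if one of these points is not in $M$,
then all $g\in C(A_0)$ agree on $J$, and $f_j$ converges on $J$ along $A_0$ by (C.2). There remain
at most countably many gaps $J_1,J_2,\dots$, for each of which $x_J$ and $y_J$ are distinct points
of~$M$.

\emph{Step 3.} Let $J$ be one of these gaps and let $A'\subset A_0$ be infinite. Choose a
$\sigma$-open set $O\ni y_J$ whose closure misses $x_J$, and put
\[
Z_t=\{j\in A':f_j(t)\in O\},\qquad t\in J .
\]
Let $B\subset A'$ and $g\in C(B)$. Since $g(t)\in\{x_J,y_J\}$, we have
\begin{equation}\label{e:two}
g(t)=y_J\ \text{ if }B\subset^*Z_t,\qquad g(t)=x_J\ \text{ if }B\cap Z_t\text{ is finite}.
\end{equation}
Suppose that $s<t$ in $J$ and $Z_s\setminus Z_t$ is infinite. By \eqref{e:two}, any
$g\in C(Z_s\setminus Z_t)$ has $g(s)=y_J$ and $g(t)=x_J$, contrary to Lemma~\ref{l:gap}. Hence
$Z_s\subset^*Z_t$.

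The interval $J$ is non-splitting, so some $B\subset A'$ is split by no $Z_t$, $t\in J$. By
\eqref{e:two} and (C.2), $f_j$ converges on $J$ along $B$. We do this successively for
$J_1,J_2,\dots$ and diagonalize. The resulting subsequence converges on all of~$T$.
\end{proof}

\begin{corollary}\label{c:main}
Let $T$ be non-splitting. A pointwise relatively compact sequence $\{f_j\}\subset M^T$ has a
subsequence converging pointwise to a regulated function if and only if there is an infinite
$A\subset\Nb$ with $\Wu_\vep(A)<\infty$ for all $\vep>0$.
\end{corollary}

\begin{proof}
Necessity is Lemma~\ref{l:lim}(b). For sufficiency, $\{f_j\}_{j\in A}$ satisfies
Theorem~\ref{t:main}(b), by \eqref{e:mono}.
\end{proof}

\begin{remark}
By \eqref{e:mono}, Theorem~\ref{t:main} contains \cite[Theorem~4.1]{Ch19}. The estimate
$V_\vep(f,T)\le\limsup_jV_\vep(f_j,T)$ is proved there for proper $M$, in which case
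$V_{\vep+0}=V_\vep$ by \cite[Lemma~2.14(a)]{Ch19}. Our estimate holds for every $M$. By monotonicity,
it bounds $V_\vep(f,T)$ itself for all but countably many~$\vep$.
\end{remark}

The assumption on $T$ is exactly what is needed.

\begin{theorem}\label{t:conv}
If there is a splitting chain on $T$, then some sequence $\{f_j\}\subset\{0,1\}^T$ satisfies
$\Wu_\vep(\Nb)\le1$ for all $\vep>0$ and has no pointwise convergent subsequence. Consequently:
\begin{itemize}
\item[\rm(a)] each of Theorem~\ref{t:main} and Corollary~\ref{c:main} holds on $T$ if and only if $T$
is non-splitting;
\item[\rm(b)] their validity on all linearly ordered sets is independent of\/ {\rm ZFC}. It is false
under {\rm CH} and true under {\rm PFA}.
\end{itemize}
\end{theorem}

\begin{proof}
Put $f_j(t)=1$ if $j\in Z_t$, and $f_j(t)=0$ otherwise. On any $F$, the function $f_j$ is
nondecreasing for all large $j$, so $\Wu_\vep(\Nb)\le1$. If $Z_t$ splits $A$, then $f_j(t)$ diverges
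along $A$. This proves the first assertion and (a). Part (b) follows from (a) and
Theorem~\ref{t:ny}.
\end{proof}

No such obstruction arises under the stronger condition \eqref{e:old}. We show this by combining
the counting function of \cite{DN,TC} with the selection of monotone functions on ordered sets
(cf.\ \cite{FP,Meg}).

\begin{proposition}\label{p:old}
On any linearly ordered set $T$, a pointwise relatively compact sequence satisfying \eqref{e:old}
has a subsequence converging pointwise to a regulated function.
\end{proposition}

\begin{proof}
Fix $\eta>0$ and $A$. By \eqref{e:NV}, there is $n$ with $N_\eta(f_j,T)\le n$ for large $j$. The sets
$\{t:N_\eta(f_j,T_t^-)\ge k\}$ are final segments of $T$, so any two of them are comparable by
inclusion. Along some $B\subset A$, they are therefore monotone in $j$ for each $k\le n$. It follows
that $N_\eta(f_j,T_t^-)$ is eventually constant along $B$ for each $t$. Call its value $\varphi(t)$.

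By \eqref{e:level}, every $g\in C(B)$ has oscillation at most $\eta$ on each level set of $\varphi$.
Shrink $B$ so that $f_j$ converges at one point of each of these finitely many sets. Then any two
members of $C(B)$ are within $2\eta$ of each other everywhere. Repeat this for $\eta=1/m$,
$m\in\Nb$, diagonalize, and apply (C.2). The limit is regulated by Lemma~\ref{l:clu}(a).
\end{proof}

\section{Examples illustrating Theorem~\ref{t:main}}

\begin{example}
Condition \eqref{e:new} can hold although \eqref{e:old} fails for every subsequence on every
subinterval. Let $T=[0,1]$, and let $H_t$, $t\in T$, be infinite subsets of $\Nb$ with pairwise finite
intersections. Partition $T$ into dense sets $T_{n,u}$, where $n\in\Nb$ and $u\subset\{1,\dots,n\}$.
Changing each $H_t$ by a finite set, we arrange that $H_t\cap\{1,\dots,n\}=u$ for $t\in T_{n,u}$.
Define $f_j:T\to\Rb$ by $f_j(t)=1$ if $j\in H_t$, and $f_j(t)=0$ otherwise.

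This sequence diverges at every point. Every pattern of zeros and ones is taken by
$(f_1,\dots,f_n)$ on a dense set. Hence
\[
V_\vep(f_j,I)=V_\vep(f_j-f_k,I)=\infty
\]
for $j\ne k$, $\vep<1/2$ and every nondegenerate interval $I$. So neither Theorem~4.1 nor
Theorem~4.18 of \cite{Ch19} applies to any subsequence. The sequence is also independent in the sense
of Rosenthal, so his dichotomy \cite{Ro74} gives no convergent subsequence. However, for any $F$ and
all large $j$, the function $f_j$ is nonzero at no more than one point of $F$. Thus
$\Wu_\vep(\Nb)\le2$, and Theorem~\ref{t:main} applies.
\end{example}

\begin{example}
In Theorem~\ref{t:main}(b) it is not enough to take $A=\Nb$. It is classical that $f_j(t)=\sin(jt)$
has no subsequence converging everywhere on $[0,2\pi]$. By Dirichlet's theorem on simultaneous
approximation, for any $F$ and $\vep>0$ there are infinitely many $j$ with $|f_j|\le\vep$ on $F$.
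Hence $\Wl_\vep(\Nb)=0$.
\end{example}

\begin{example}
In Theorem~\ref{t:main}, $V_{\vep+0}$ cannot be replaced by $V_\vep$. Let $T=\{0,1\}$ and
$M=\Rb\setminus(-\frac12,0]$. Put $f_j(0)=c_j-1$ and $f_j(1)=c_j+1$, where $c_j=1/(j+1)$.
The constant $c_j$ shows that $V_1(f_j,T)=0$. The limit is $f(0)=-1$, $f(1)=1$, and
$V_1(f,T)=\frac12$.
\end{example}

\section{Selection for a single value of $\vep$}\label{s:one}

On the real line, each value of $\vep$ in \eqref{e:new} gives a conclusion of its own.

\begin{theorem}\label{t:one}
Let $T\subset\Rb$, let $\{f_j\}\subset M^T$ be pointwise relatively compact, and let
$\Wu_\vep(\Nb)<\infty$ for some $\vep>0$. Then there is an infinite $A\subset\Nb$ such that
\begin{equation}\label{e:osc}
\limsup_{j,k\in A,\ j,k\to\infty}d(f_j(t),f_k(t))\le c\,\vep\quad\text{for all }t\in T,
\end{equation}
where $c=4$ in general, and $c=2$ if $M$ is separable. Neither constant can be decreased, even if
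$T=[0,1]$, $M$ is a Banach space, and $V_\vep(f_j,T)=0$ for all~$j$.
\end{theorem}

\begin{proof}
1. Let $U$ range over the nonempty sets $T\cap(a,b)$ with $a,b$ rational. Consider the open subsets
$\{g:|g(U)|>r\}$ of $K$, where $r>0$ is rational. If $M$ is separable, consider also the open sets
$\{g:g(U)\cap P\ne\es\}$, where $P$ belongs to a countable base of $M$. Treat these countably many
sets in turn by (C.3), and diagonalize. We obtain $A$ such that each of them either contains $C(A)$
or is disjoint from it.

Consequently, $\omega(U)=|g(U)|$ is the same for all $g\in C(A)$. In the separable case, so is the
closure of $g(U)$.

2. Put $\omega(t)=\inf\{\omega(U):t\in U\}$, and fix $g\in C(A)$. If $k$ distinct points have
$\omega(t)>\eta>2\vep$, then neighbourhoods of them cut out by disjoint rational intervals yield an
$\eta$-system of length $k$ for $g$. By Lemma~\ref{l:clu}(a), there are only finitely many such
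points for each $\eta>2\vep$. So $D=\{t:\omega(t)>2\vep\}$ is at most countable. Choose a point $s_U$
in each $U$. By (C.4), we may shrink $A$ so that $f_j$ converges on $D$ and at all the points~$s_U$.

3. Let $g,h\in C(A)$. They agree on $D$. If $t\notin D$ and $t\in U$, then $g(s_U)=h(s_U)$ gives
$d(g(t),h(t))\le2\omega(U)$. In the separable case, $h(t)$ lies in the closure of $g(U)$, and so
$d(g(t),h(t))\le\omega(U)$. Taking the infimum over $U$, we get $d(g(t),h(t))\le c\,\vep$. By
compactness and (C.2), the left-hand side of \eqref{e:osc} is the diameter of $\{g(t):g\in C(A)\}$.
This proves \eqref{e:osc}.

4. For sharpness, let $t\mapsto H_t$ map $T=[0,1]$ onto the family of all subsets of $\Nb$. Put
$r_j(t)=1$ if $j\in H_t$, and $r_j(t)=-1$ otherwise. For every $A$ there is $t$ such that $H_t$ splits
$A$. The real functions $f_j=\vep r_j$ are within $\vep$ of $0$, and at this $t$ the left-hand side of
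\eqref{e:osc} equals $2\vep$.

Now let $M=\ell^\infty(T)$, let $e_t\in M$ be the indicator function of $\{t\}$, and put
$f_j(t)=2\vep r_j(t)e_t$. The point $c_j=\vep r_j\in M$ satisfies $\|f_j(t)-c_j\|=\vep$ for all $t$.
Hence $V_\vep(f_j,T)=0$. For each $t$, the sequence $\{f_j(t)\}$ has at most two values. If $H_t$
splits $A$, the left-hand side of \eqref{e:osc} equals $4\vep$.
\end{proof}

\section{Two extensions of Theorem~\ref{t:main}}\label{s:ext}

Let $T_1,\dots,T_n$ be linearly ordered. A function on $T_1\times\dots\times T_n$ is \emph{regulated}
if, for every $\eta>0$, each $T_i$ can be partitioned into finitely many intervals so that the
function has oscillation at most $\eta$ on every product of these intervals.

\begin{theorem}
Let $T_1,\dots,T_n$ be non-splitting, and let $f_j:T_1\times\dots\times T_n\to M$ form a pointwise
relatively compact sequence whose cluster functions are all regulated. Then every subsequence has a
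further subsequence converging pointwise to a regulated function.
\end{theorem}

\begin{proof}
We use induction on $n$, starting from Theorem~\ref{t:main}. Let $T'=T_2\times\dots\times T_n$, and
give $M'=M^{T'}$ the metric
\[
d'(u,v)=\min\Bigl\{1,\ \sup_{y\in T'}d(u(y),v(y))\Bigr\}.
\]
The topology $\sigma$ of pointwise convergence on $M'$ is admissible for $d'$. Define
$\widetilde f_j:T_1\to M'$ by $\widetilde f_j(t)=f_j(t,\cdot)$.

For fixed $t$, the set $\{\widetilde f_j(t):j\in\Nb\}$ has compact closure by Tychonoff's theorem.
By (C.2), the cluster points of this sequence are the sections $g(t,\cdot)$ of cluster functions $g$
of $\{f_j\}$, and these sections are regulated on $T'$. The induction hypothesis now shows that
$\{\widetilde f_j\}$ is $\sigma$-precompact. Its cluster functions are the maps $t\mapsto g(t,\cdot)$,
which are regulated for $d'$ by Lemma~\ref{l:reg}(iii). It remains to apply Lemma~\ref{l:key}.
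\end{proof}

The second extension concerns uniform spaces. A family of infinite subsets of $\Nb$ is \emph{open
dense} if it is closed under passing from $A$ to any $B\subset^*A$, and every $A$ has a subset in it.
The \emph{distributivity number} $\mathfrak h$ is the least number of open dense families with empty
intersection. One has $\aleph_1\le\mathfrak h\le2^{\aleph_0}$; see \cite{BPS}. Thus the next theorem
covers the countable gages of \cite{CC20}.

\begin{theorem}
Let $T$ be non-splitting, and let $M$ be a Hausdorff uniform space generated by fewer than
$\mathfrak h$ pseudometrics $d_p$. Suppose that $\{f_j(t):j\in\Nb\}$ is relatively sequentially compact
for each $t$, and that \eqref{e:new} holds with respect to each $d_p$. Then a subsequence of $\{f_j\}$
converges pointwise to a function that is regulated for every $d_p$. With $\mathfrak h$ pseudometrics
the assertion fails for $T=[0,1]$.
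\end{theorem}

\begin{proof}
1. Let $M_p$ be the metric quotient of $(M,d_p)$. Passing to $M_p$ does not change
$\vep$-variations. By Theorem~\ref{t:main}, the sets $A$ along which $f_j$ converges pointwise in $M_p$
to a regulated function form an open dense family. Some $A$ belongs to all these families.
For each $t$, a subsequence of $\{f_j(t)\}_{j\in A}$ converges in $M$ to a point $f(t)$. Then
$d_p(f_j(t),f(t))\to0$ along $A$ for every $p$, and $f$ is as required.

2. Let $\mathcal D_p$, $p<\mathfrak h$, be open dense families with empty intersection. Choose a maximal
subfamily $\mathcal H_p\subset\mathcal D_p$ whose members have pairwise finite intersections. Assign
distinct points $t_{p,H}\in[0,1]$ to the pairs $(p,H)$ with $H\in\mathcal H_p$. Let
$M=\{0,1\}^{\mathfrak h}$ and $d_p(x,y)=|x_p-y_p|$. Let $f_j(t)$ be the $p$-th unit vector if
$t=t_{p,H}$ and $j\in H$, and let $f_j(t)=0$ in all other cases.

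For fixed $p$ and $F$ and all large $j$, the $p$-th coordinate of $f_j$ is nonzero at no more than one
point of $F$. So \eqref{e:new} holds for $d_p$. Suppose that $f_j$ converges pointwise along $A$. For
each $p$, density and maximality give $H\in\mathcal H_p$ with $A\cap H$ infinite. Convergence at
$t_{p,H}$ forces $A\subset^*H$. Thus $A\in\mathcal D_p$ for all $p$, a contradiction.
\end{proof}

\section{Weak pointwise selection principles}\label{s:weak}

Here $M$ is any normed space. Variations and regulated functions refer to its norm.

\begin{theorem}\label{t:weak}
Let $T$ be non-splitting, and let $\{f_j(t):j\in\Nb\}$ be relatively weakly compact for each $t\in T$.
\begin{itemize}
\item[\rm(a)] Every subsequence of $\{f_j\}$ has a further subsequence converging weakly at all points
to a regulated function if and only if all weak cluster functions of $\{f_j\}$ are regulated.
\item[\rm(b)] If \eqref{e:new} holds, then so do the conditions in {\rm(a)}, and the weak pointwise
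limit $f$ of any subsequence satisfies $V_\vep(f,T)\le\Wu_\vep(\Nb)$ for all $\vep>0$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) The weak topology $\sigma$ is admissible. Each $K_t$ lies in a separable closed subspace, so
countably many functionals separate its points. Being compact, $K_t$ is therefore metrizable, and
$\{f_j\}$ is $\sigma$-precompact. Now apply Lemmas~\ref{l:key} and~\ref{l:clu}(b).

(b) All weak cluster functions are regulated by Lemma~\ref{l:clu}(a). To prove the estimate, observe
that $V$ is convex. Taking convex combinations of competitors, we see that $V_\vep(u,E)$ is jointly
convex in $(\vep,u)$.

Fix $F$ and $w>\Wu_\vep(\Nb)$. The convex set $\{u\in M^F:V_\vep(u,F)<w\}$ contains $f_j|_F$ for all
large $j$. By Mazur's theorem, $f|_F$ lies in its norm closure. So \eqref{e:shift} gives
$V_{\vep+\delta}(f,F)\le w$ for all $\delta>0$. By Lemma~\ref{l:lim}(a),
$V_{\vep+0}(f,T)\le\Wu_\vep(\Nb)$. Finally, $\vep\mapsto V_\vep(f,T)$ is finite and convex on
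$(0,\infty)$, and hence continuous.
\end{proof}

\begin{remark}
In \cite[Theorem~4.15]{Ch19}, $M$ is reflexive with separable dual, \eqref{e:old} holds, and
$\{f_j(t_0)\}$ is bounded for some $t_0$. Since $|f_j(T)|\le V_1(f_j,T)+2$, every sequence $\{f_j(t)\}$
is then bounded, and so relatively weakly compact. Thus Theorem~\ref{t:weak} contains that result.
\end{remark}

\section{Irregular pointwise selection principles}\label{s:irr}

We return to an arbitrary metric space and drop all requirements on the limit. For $g,h\in M^T$, let
$d(g,h)$ denote the real function $t\mapsto d(g(t),h(t))$.

\begin{theorem}\label{t:irr}
Let $T$ be non-splitting, and let $\{f_j\}\subset M^T$ be pointwise relatively compact. If
\begin{equation}\label{e:irr}
\sup_F\,\limsup_{j,k\to\infty}V_\vep\bigl(d(f_j,f_k),F\bigr)<\infty\quad\text{for all }\vep>0,
\end{equation}
or, more generally, if $d(g,h)$ is regulated for any two cluster functions $g,h$, then $\{f_j\}$ has a
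pointwise convergent subsequence. Conversely, every pointwise convergent sequence satisfies
\eqref{e:irr}.
\end{theorem}

\begin{proof}
1. If $f_j$ converges pointwise, then $d(f_j,f_k)\le\vep$ on $F$ for all large $j,k$. So the quantity
in \eqref{e:irr} is zero.

Assume \eqref{e:irr}, and let $g,h\in C(\Nb)$. An $\eta$-system for $d(g,h)$ is also one for
$d(f_j,f_k)$, for some arbitrarily large $j$ and $k$. By \eqref{e:NV} with $\vep=\eta/3$, the lengths
of these systems are bounded. Hence $d(g,h)$ is regulated. From now on we use only this property.

2. Put $A_1=\Nb$. Given $A_n$, choose $g_n\in C(A_n)$. The real functions $d(f_j,g_n)$, $j\in\Nb$, are
pointwise bounded. By (C.2), their cluster functions have the form $d(h,g_n)$ with $h\in C(\Nb)$, and
so are regulated. By Theorem~\ref{t:main}, $d(f_j,g_n)$ converges pointwise to a function $v_n$ along
some $A_{n+1}\subset A_n$. Thus
\[
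d(h,g_n)=v_n\quad\text{for all }h\in C(A_{n+1}).
\]
In particular, $d(g_m,g_n)=v_n$ for all $m>n$.

3. Let $A$ be obtained by diagonalizing $\{A_n\}$. Fix $t\in T$ and $\delta>0$. Since $K_t$ is compact,
there are $m>n$ with $d(g_m(t),g_n(t))<\delta$, that is, $v_n(t)<\delta$. Hence any $h,h'\in C(A)$
satisfy $d(h(t),h'(t))\le2v_n(t)<2\delta$. So all members of $C(A)$ agree at $t$, and $f_j(t)$
converges along $A$ by (C.2).
\end{proof}

\begin{remark}
If $M$ is normed, then $V_\vep(d(f_j,f_k),F)\le V_\vep(f_j-f_k,T)$, because the norm is
$1$-Lipschitz. Therefore Theorem~\ref{t:irr} contains \cite[Theorem~4.18]{Ch19}, whose hypothesis is
$\limsup_{j,k}V_\vep(f_j-f_k,T)<\infty$ for all $\vep>0$.
\end{remark}

\end{document}
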